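\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bP}{\overline{\Psi}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\mom}[1]{[\![\,#1\,]\!]}

\begin{document}

\title{\textsc{A stochastic PDE for age-dependent Hawkes processes,\\
accurate up to times $n^{1-o(1)}$ without stability}}
\author{Claude}
\date{Autonomous unpublished manuscript}
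\maketitle

\begin{abstract}
An age-structured stochastic PDE with square-root noise has been proposed to describe finite-size effects in a mean-field network of $n$ age-dependent Hawkes processes. Its well-posedness and its accuracy were left open in \cite{Ch17b}. We show that the equation has no solution as written, and that a change in the argument of the square root makes it well posed. For refractory effects of bounded duration, we then couple the corrected equation with the network so that they stay within $C(\log n)^3/n$ of each other on $[0,T]$, outside an event of probability $C(\log n)^3\sqrt{T/n}$. The constant $C$ does not depend on $T$, and no stability or weak-interaction assumption is made. Both the accuracy and the horizon are optimal up to logarithms: in an example, every coupling makes an error of order one before time $n(\log n)^3$.
\end{abstract}

\noindent\textit{Keywords}: Hawkes process, stochastic partial differential equation, strong approximation, finite-size effects, neural network.

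\smallskip
\noindent\textit{Mathematical Subject Classification}: 60G55, 60H15, 60F17, 60K35, 92B20

\section{Introduction}

Hawkes processes are a standard model for the spike trains of interacting neurons. Their age-dependent version \cite{Ch17a} accounts for refractoriness. Each point process $N^i$, $i=1,\dots,n$, has an \emph{age} $S^i_t$, the time elapsed since its last point, and its intensity is
\begin{equation}\label{eq:network}
\lambda^i_t=\Psi(S^i_{t-},\gamma^n_t),\qquad
\gamma^n_t=I(t)+\frac1n\sum_{j=1}^n\int_0^{t-}h(t-z)\,N^j(dz).
\end{equation}
Here $I$ is a deterministic stimulus, which may be zero. As $n\to\infty$, the empirical measure $\mu^n_t$ of the ages converges to the solution of a refractory density equation \cite{Ch17a,PPS}. Chevallier \cite{Ch17b} proved the associated central limit theorem (CLT); see \cite{HS,Lo} for related models.

A CLT linearises the dynamics around one deterministic trajectory, over a fixed time interval. Many of the finite-size effects that motivate the subject escape such a description. Noise drives a network away from an unstable state, blurs a bifurcation, or shifts the phase of a collective oscillation \cite{BH}. These effects are nonlinear and need times that grow with $n$. The model of Dumont, Payeur and Longtin \cite{DPL} keeps the nonlinearity. It is the stochastic partial differential equation (SPDE)
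\begin{equation}\label{eq:formal}
\begin{cases}
\displaystyle \partial_tU+\partial_sU+\Psi(s,X_t)U+\sqrt{\Psi(s,X_t)U/n}\;\zeta=0,\\[1mm]
\displaystyle U(t,0)=\int_0^\infty\Big(\Psi(s,X_t)U+\sqrt{\Psi(s,X_t)U/n}\;\zeta\Big)ds,
\end{cases}
\end{equation}
where $X_t=I(t)+\int_0^th(t-z)U(z,0)\,dz$ and $\zeta$ is a space-time white noise. It is shown in \cite[Section 6]{Ch17b} that the Gaussian approximation nearly solves \eqref{eq:formal}. Two questions are left open there: whether \eqref{eq:formal} is well posed, and whether its solutions approximate the network with an error $o(n^{-1/2})$. The equation is still described as formal in \cite{SLS}.

We answer both questions, and determine how long the approximation lasts. Equation \eqref{eq:formal} has no solution, even locally in time (Theorem \ref{thm:ill}). It becomes well posed if, under the square root only, $U$ is replaced by the age density of a single neuron driven by the input $X$ (Theorem \ref{thm:well}). This choice is in the spirit of the conditional-mean closure of \cite{SDG}. Our main result, Theorem \ref{thm:main}, states that the corrected SPDE follows the network path by path
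\[
\text{with accuracy }\ \frac{(\log n)^3}{n},\qquad\text{up to any time }\ T=o\Big(\frac{n}{(\log n)^6}\Big).
\]
Nothing is assumed about the mean-field dynamics, which may be multistable, oscillatory or chaotic. The conclusion also holds for a whole class of other corrections of the square root. In this generality the horizon cannot be raised to $n(\log n)^3$, even if one only asks for an accuracy of order one (Theorem \ref{thm:sharp}). The main restriction, compared with \cite{Ch17b}, is that $\Psi$ stops depending on the age beyond some value $s_*$, which may be arbitrarily large.

The closest earlier results are the following.
\begin{itemize}
\item For finite-dimensional density-dependent chains, Kurtz \cite{Ku} combined a random time change with the coupling of Koml\'os, Major and Tusn\'ady (KMT) \cite{KMT}, and obtained the error $e^{CT}\log n/n$. This was adapted in \cite{CMT} to the diffusion approximation \cite{DL} of Hawkes processes with Erlang kernels and no age. Such bounds are informative up to times of order $\log n$.
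\item Prodhomme \cite{Pr} reaches much longer times by concatenating KMT couplings. He works in finite dimension, near an exponentially stable equilibrium. For finite-dimensional chains with non-degenerate noise of order one, comparisons of transition densities give couplings on a coarse time grid \cite{KMW,KKM}. To our knowledge, Theorem \ref{thm:main} is new even when $\Psi$ does not depend on the age.
\item For diffusing particles, the analogue of \eqref{eq:formal} is the Dean--Kawasaki equation. It has only trivial solutions \cite{KLR}, while its regularisations satisfy weak error bounds that go beyond the CLT \cite{CF,DKP}.
\end{itemize}

The proof has two parts. First, the noise is indexed by time and age, so Kurtz's time change does not apply directly. We change time by the total firing rate and replace the age by its quantile. Both noises then become homogeneous noises on a square, and Tusn\'ady's theorem \cite{Tu,CLB} couples them on each short time block. Second, the small errors made on each block must not be amplified. We cancel them on the following blocks by a drift added to the white noise. A drift that moves the state by about $1/n$ costs about $1/n$ in relative entropy, which explains the horizon $n$. Steering a process and paying for it by a change of measure is an idea borrowed from generalised couplings \cite{HMS,KS}. Here one scalar control suffices, because the age profile is determined by the recent activity and noise.

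Section \ref{sec:def} contains the definitions and the statements. Section \ref{sec:est} gives estimates that are uniform in time, and Section \ref{sec:spde} treats solvability. The coupling is built in Sections \ref{sec:noise} and \ref{sec:coupling}. The example is in Section \ref{sec:sharp}. Three lemmas are proved in the appendix.

\paragraph{General notations}
\begin{itemize}
\item The constants $c,C>0$ depend only on $(h,I,\Psi,u_0,s_*)$ and on the constant $K$ of Definition \ref{def:diff}. They never depend on $n$ or on time. We write $A\lesssim B$ for $A\le CB$.
\item We set $\ell=\log n$ and $\mom{\xi}=\E[|\xi|^\ell]^{1/\ell}$. Markov's inequality gives $\Prob(|\xi|>e^3\mom{\xi})\le n^{-3}$. In all estimates involving $\ell$, we take $n$ large.
\item $\Psi(y)$ is the function $s\mapsto\Psi(s,y)$, and $\bP=\sup\Psi$.
\item The reset and shift operators are $R\varphi=\varphi(0)-\varphi$ and $\theta_t\varphi=\varphi(\cdot+t)$.
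\item $\Var$ denotes the total variation of a function, and $\|g\|_{BV}=\sup|g|+\Var g$.
\end{itemize}

\section{Definitions and main results}\label{sec:def}

\subsection{Parameters and assumptions}

The following assumptions are in force throughout.
\begin{description}
\item[$(\mathcal A^h)$] The functions $h$ and $I$ are right-continuous. The function $h$ is integrable and has finite variation on $\R_+$, and $\sup_t\Var_{[t,t+1]}I<\infty$.
\item[$(\mathcal A^\Psi)$] $\Psi(s,y)=r(s)\Phi(s,y)$, where $r$ and $\Phi$ are of class $\mathcal C^4_b$, $r$ is non-negative and non-decreasing, and $\inf\Phi>0$. There is $s_*>0$ such that $r(s)=1$ and $\Phi(s,y)=\Phi(s_*,y)$ for $s\ge s_*$.
\item[$(\mathcal A^{u_0})$] The initial ages are i.i.d.\ with density $u_0$. On $[0,s_*]$, $u_0$ has finite variation and a positive infimum. Moreover $\int_{s_*}^\infty u_0>0$.
\end{description}
The kernel $h$ may have any sign and size and may contain delays. The factor $r$ allows an absolute refractory period, of length $s_0=\inf\{r>0\}$.

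\subsection{The network and its diffusion approximations}

For $k\ge1$, let $\cH^k$ be the space of functions in $H^k_{\rm loc}(\R_+)$ that are constant on $[s_*,\infty)$, with the norm $\|\cdot\|_k$ of $H^k(0,s_*)$. Its dual is $(\cH^{-k},\|\cdot\|_{-k})$. Thus the ages above $s_*$, which the dynamics does not distinguish, are merged. We use the following elementary facts freely.
\begin{itemize}
\item In $\cH^{-k}$ we have $\delta_s=\delta_{s\wedge s_*}$. Also $\|\delta_s\|_{-1}\lesssim1$ and $\|\delta_s-\delta_{s'}\|_{-2}\lesssim|s-s'|$.
\item $(\theta_t)$ is a bounded $C_0$-semigroup on $\cH^k$, with generator $\varphi\mapsto\varphi'$ on $\cH^{k+1}$. The operator $R$ is bounded, and $R\theta_t=0$ for $t\ge s_*$.
\item $\cH^k$ is an algebra, and $y\mapsto\Psi(y)$ is bounded and Lipschitz in $\cH^3$.
\end{itemize}
Let $dh$ be the finite signed measure with $dh([0,t])=h(t)$. Consider the system, for $\varphi\in\cH^2$,
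\begin{equation}\label{eq:S}
\begin{cases}
\displaystyle \dual{U_t}{\varphi}=\dual{U_0}{\varphi}+\int_0^t\dual{U_z}{\varphi'+\Psi(X_z)R\varphi}\,dz+M_t(R\varphi),\\[2mm]
\displaystyle Z_t=\int_0^t\dual{U_z}{\Psi(X_z)}\,dz+M_t(\one),\qquad
X_t=I(t)+\int_{[0,t]}Z_{t-z}\,dh(z).
\end{cases}
\end{equation}
The last integral is a pathwise version of $\int_0^th(t-z)\,dZ_z$. The network satisfies \eqref{eq:S} with $(U,Z,M)$ equal to
\[
\mu^n_t=\frac1n\sum_i\delta_{S^i_t},\qquad Z^n_t=\frac1n\sum_iN^i_t,\qquad
M^n_t(\varphi)=\frac1n\sum_i\int_0^t\varphi(S^i_{z-})\big(N^i(dz)-\lambda^i_zdz\big).
\]
The corresponding input $X^n_t$ equals $\gamma^n_t$ except at spike times.

An \emph{input} is a locally bounded measurable function $y:\R_+\to\R$. Let $p^y_t$ be the density of the age at time $t$ of one neuron with initial law $u_0$ and hazard rate $\Psi(\cdot,y_t)$. Let $a^y_t=\dual{p^y_t}{\Psi(y_t)}$ be its firing rate. Then $p^y$ solves the first line of \eqref{eq:S} with $X=y$ and $M=0$. With the convention $a^y_z=u_0(-z)$ for $z<0$,
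\begin{equation}\label{eq:p}
p^y_t(s)=a^y_{t-s}\exp\Big(-\int_{(t-s)^+}^t\Psi(s-t+z,y_z)\,dz\Big).
\end{equation}

On a filtered probability space, let $\zeta$ be an $(\mathcal F_t)$-white noise on $\R_+^2$ and $\beta$ an $\mathcal F_0$-measurable Brownian bridge. The Gaussian counterpart of $\mu^n_0$ is
\begin{equation}\label{eq:U0}
\dual{U_0}{\varphi}=\dual{u_0}{\varphi}-n^{-1/2}\int_0^{s_*}\varphi'(s)\,\beta\Big(\int_0^su_0\Big)ds .
\end{equation}

\begin{defn}\label{def:diff}
Let $(\varrho_t)$ be a predictable family of probability densities on $\R_+$. A \emph{diffusion approximation with amplitude $\varrho$} is a continuous adapted process $(U,Z)$ in $\cH^{-1}\times\R$ that solves \eqref{eq:S} and \eqref{eq:U0} with
\[
M_t(\varphi)=\frac1{\sqrt n}\int_0^t\!\!\int_0^\infty\varphi(s)\sqrt{\Psi(s,X_z)\varrho_z(s)}\;\zeta(dz,ds).
\]
It is \emph{admissible}, with constant $K$, if for all $t$
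\[
\dual{\varrho_t}{r}>0\qquad\text{and}\qquad
\|\varrho_t-U_t\|_{-1}\le K\big(\|p^X_t-U_t\|_{-1}+n^{-1/2}\big).
\]
\end{defn}

Equation \eqref{eq:formal} is the formal choice $\varrho=U$. The choice $\varrho=p^X$ is admissible with $K=1$. Since $p^X_t$ is a probability density, the last inequality also holds whenever $\varrho_t$ minimises the distance to $U_t$ among probability densities, up to $n^{-1/2}$.

\subsection{Statements}

The first theorem concerns the notion of solution of \eqref{eq:formal} proposed in \cite[Definition 6.1]{Ch17b}, read as a martingale problem.

\begin{thm}\label{thm:ill}
Let $\sigma$ be a stopping time. Let $X$ and $U$ be progressively measurable, with values in $\R$ and in the probability measures on $\R_+$. Suppose that for all $\varphi\in\mathcal C_b^\infty$,
\[
\dual{U_{t\wedge\sigma}}{\varphi}-\int_0^{t\wedge\sigma}\dual{U_z}{\varphi'+\Psi(X_z)R\varphi}\,dz
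\]
is a continuous martingale with bracket $\frac1n\int_0^{t\wedge\sigma}\dual{U_z}{\Psi(X_z)(R\varphi)^2}dz$. Then $\int_0^\sigma\dual{U_z}{\Psi(X_z)}dz=0$ a.s. In particular $\sigma=0$ a.s.\ on the event $\{\dual{U_0}{r}>0\}$.
\end{thm}

\begin{thm}\label{thm:well}
For every $n$, given $\zeta$ and $\beta$, there is a pathwise unique diffusion approximation on $[0,\infty)$ with amplitude $\varrho=p^X$.
\end{thm}

\begin{thm}\label{thm:main}
There is a constant $C$ with the following property. Let $n\ge2$ and $T\ge1$, and let $(U,Z)$ be an admissible diffusion approximation. On an extension of its probability space there is a network \eqref{eq:network} such that
\[
\Prob\Big(\sup_{t\le T}\big(\|\mu^n_t-U_t\|_{-3}+|Z^n_t-Z_t|+|X^n_t-X_t|\big)>C\,\frac{(\log n)^3}{n}\Big)\le C(\log n)^3\sqrt{\frac Tn}.
\]
\end{thm}

\begin{rem}
Let $T_n=o(n/(\log n)^6)$ and $\varepsilon_n\gg(\log n)^3/n$, and let $m_n$ be any continuous centring. Then $\varepsilon_n^{-1}(\mu^n_{T_nt}-m_n(t))$ converges in law in $\mathcal D([0,1],\cH^{-3})$ if and only if $\varepsilon_n^{-1}(U_{T_nt}-m_n(t))$ does, and the limits agree, whether they are Gaussian or not. The approximation asked for in \cite{Ch17b} corresponds to constant $T_n$ and $\varepsilon_n=n^{-1/2}$.
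\end{rem}

Since $Z^n$ jumps by $1/n$ and $Z$ is continuous, the error is at least $1/(2n)$ as soon as a spike occurs. The horizon is also optimal up to logarithms.

\begin{thm}\label{thm:sharp}
There are parameters $(h,I,\Psi,u_0)$, independent of $n$ and satisfying the assumptions, such that for any diffusion approximations and any couplings with the networks,
\[
\Prob\Big(\sup_{t\le n(\log n)^3}|X^n_t-X_t|>\tfrac14\Big)\xrightarrow[n\to\infty]{}1 .
\]
\end{thm}

The example uses a time-dependent stimulus. We do not claim that the powers of $\log n$ are optimal.

\section{Estimates uniform in time}\label{sec:est}

Whatever the network does, a single neuron with a prescribed input forgets its past. The next two lemmas are proved in the appendix. Their constants do not depend on the inputs $y,y'$, except where stated.

\begin{lem}\label{lem:one}
\begin{enumerate}[(i)]
\item For $t\ge0$: $\int_{s_*}^\infty p^y_t\ge c$, \ $c\le a^y_t\le\bP$, and $c\le p^y_t\le C$ on $[0,s_*]$.
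\item Let $B_z=\Psi(y_z)R$. If $w$ and $V$ are locally bounded in $\cH^{-1}$ and $w_t=V_t+\int_0^t\theta_{t-z}^*B_z^*w_z\,dz$, then
\[
\|w_t\|_{-1}\le\|V_t\|_{-1}+C\int_0^te^{-c(t-z)}\|V_z\|_{-1}\,dz.
\]
\item $\|p^{y'}_t-p^y_t\|_{-1}\lesssim\int_0^te^{-c(t-z)}|y'_z-y_z|\,dz$.
\end{enumerate}
\end{lem}

Let $\mu$ be a probability measure with $\dual{\mu}{r}>0$ and let $v\in\R$. The age of a neuron that fires from the state $(\mu,v)$ has distribution function and truncated quantile function
\[
F[\mu,v](s)=\frac{\dual{\mu}{\Psi(v)\one_{[0,s]}}}{\dual{\mu}{\Psi(v)}},\qquad
Q[\mu,v](x)=s_*\wedge\inf\{s:F[\mu,v](s)\ge x\},\quad x\in(0,1].
\]
Put $Q[\mu,v]=s_*$ if $\dual\mu r=0$, and write $q^y_t=Q[p^y_t,y_t]$.

\begin{lem}\label{lem:quant}
\begin{enumerate}[(i)]
\item There is $c_1\in(0,1)$ such that $q^y_t(x)=s_*$ for all $x>1-c_1$.
\item $\|Q[\mu,v]-q^y_t\|_{L^2(0,1)}\lesssim\|\mu-p^y_t\|_{-1}+|v-y_t|$.
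\item If $\sup_t\Var_{[t,t+1]}y\le C_0$, then for $\varphi\in\cH^2$, with a constant that also depends on $C_0$,
\[
\|\varphi\circ q^y_{t'}-\varphi\circ q^y_t\|_{BV}\lesssim\big(|t'-t|+|y_{t'}-y_t|\big)\|\varphi\|_2 .
\]
\end{enumerate}
\end{lem}

Let $m$ be a Hilbert-valued martingale with $m_0=0$, jumps of norm at most $b$, and scalar predictable bracket $\langle m\rangle$. We use the inequality
\begin{equation}\label{eq:mart}
\mom{\sup\nolimits_{z\le t}\|m_z\|}\lesssim\sqrt\ell\,\mom{\langle m\rangle_t^{1/2}}+\ell\,b .
\end{equation}
In discrete time this is \cite[Theorem 4.1]{Pi}. Our brackets are Lipschitz in time, and the inequality passes to continuous time by refining partitions.

The next proposition says that both systems stay close to the law of one neuron with a \emph{random} input $Y$ of bounded variation. It replaces the comparison with the mean-field solution, which fails at long times.

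\begin{prop}\label{prop:apriori}
Let $(U,Z,X)$ be an admissible diffusion approximation, or the network, for which we put $\varrho=\mu^n$. Define
\[
Y_t=I(t)+\int_0^th(t-z)a^X_z\,dz,\qquad
\cE_t=|X_t-Y_t|+\|U_t-p^Y_t\|_{-1}+\|\varrho_t-p^Y_t\|_{-1}.
\]
Then $\Var_{[t,t+1]}Y\lesssim1$ and $\mom{\cE_t}\lesssim\sqrt{\ell/n}$ for all $t\ge0$.
\end{prop}

\begin{proof}
The function $Y-I$ is Lipschitz with constant $\bP\,|dh|(\R_+)$, which gives the first claim.

In both cases $M$ is an $\cH^{-1}$-valued martingale with jumps at most $C/n$ and $d\langle M\rangle_t\le(C/n)dt$. By the mild form of \eqref{eq:S}, $w=U-p^X$ satisfies the equation of Lemma \ref{lem:one}(ii) with $y=X$ and
\[
V_t=\theta_t^*(U_0-u_0)+\int_{(t-s_*)^+}^t\theta_{t-z}^*R^*\,dM_z .
\]
Here we used $R\theta_{t-z}=0$ for $t-z\ge s_*$. The variable $U_0-u_0$ is an average of $n$ bounded centred i.i.d.\ variables, or $n^{-1/2}$ times a fixed Gaussian variable. Hence \eqref{eq:mart} gives $\mom{\|V_t\|_{-1}}\lesssim\sqrt{\ell/n}$. By Lemma \ref{lem:one}(ii) and Minkowski's inequality, the same bound holds for $\|U_t-p^X_t\|_{-1}$, and then for $\|\varrho_t-p^X_t\|_{-1}$. Next,
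\[
X_t-Y_t=\int_0^th(t-z)\dual{U_z-p^X_z}{\Psi(X_z)}\,dz+\int_0^th(t-z)\,dM_z(\one).
\]
Since $h\in L^1\cap L^\infty$, we get $\mom{X_t-Y_t}\lesssim\sqrt{\ell/n}$. Lemma \ref{lem:one}(iii) now gives the same bound for $\|p^X_t-p^Y_t\|_{-1}$.
\end{proof}

\section{Solvability of the SPDE}\label{sec:spde}

\begin{proof}[Proof of Theorem \ref{thm:ill}]
We may assume $\sigma\le T$ for a constant $T$. Let $e_k(s)=e^{-ks}$ and $x^k_t=\dual{U_t}{e_k}\in[0,1]$. Before $\sigma$,
\[
dx^k_t=(g^k_t-kx^k_t)\,dt+dm^k_t,\qquad 0\le g^k_t\le\bP,\qquad
d\langle m^k\rangle_t=\tfrac1n\dual{U_t}{\Psi(X_t)(1-e_k)^2}\,dt.
\]
Taking expectations gives $k\,\E\int_0^\sigma x^k_tdt\le1+\bP T$. So $\lim_kx^k_t=U_t(\{0\})=0$ for almost all $(t,\omega)$ with $t<\sigma$. For $\lambda>0$, It\^o's formula applied to $x\mapsto(1-e^{-\lambda x})/\lambda$ gives
\[
\frac\lambda{2n}\,\E\int_0^\sigma e^{-\lambda x^k_t}\dual{U_t}{\Psi(X_t)(1-e_k)^2}\,dt\le1+\bP T .
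\]
Let $k\to\infty$ and then $\lambda\to\infty$. This proves the first claim. The second follows because $\Psi\ge cr$ and $t\mapsto\dual{U_{t\wedge\sigma}}{r}$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:well}]
Fix $T$. Let $y,y'$ be two inputs, let $t\le T$, and put $\eta=\sup_{z\le t}|y_z-y'_z|$. By \eqref{eq:p} and Lemma \ref{lem:one}(i),(iii), the functions $A=\Psi(y_t)p^y_t$ and $A'=\Psi(y'_t)p^{y'}_t$ have the same zeros, and $|\log(A/A')|\lesssim(1+T)\eta$ elsewhere. Since $|\sqrt A-\sqrt{A'}|\le\sqrt{A+A'}\,|\log(A/A')|$, we obtain
\[
\|\sqrt A-\sqrt{A'}\|_{L^2(\R_+)}\lesssim(1+T)\eta .
\]
Write \eqref{eq:S} in mild form in $\cH^{-1}\times\R$, with the semigroup $\theta^*_t\oplus\mathrm{Id}$. This is equivalent to the weak form, because $\cH^2$ is the domain of the generator of $\theta$ on $\cH^1$. The map $Z\mapsto X$ is Lipschitz for the supremum norm of the past, and $\|\delta_s\|_{-1}\lesssim1$. So the noise coefficient is bounded and Lipschitz in Hilbert--Schmidt norm, as a function of the past of $(U,Z)$.

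The drift has linear growth. It becomes globally Lipschitz if $U$ is replaced in it by its projection on a ball of radius $L$. Picard iteration, with the maximal inequality for stochastic convolutions \cite[Chapter 7]{DZ}, gives a unique continuous solution of the truncated equation. Gr\"onwall's lemma bounds $\E\sup_{t\le T}\|U_t\|_{-1}^4$ uniformly in $L$. The truncated solutions agree until they leave the ball, so letting $L\to\infty$ concludes the proof.
\end{proof}

\section{Representation of the noises on a square}\label{sec:noise}

\subsection{Coupling a Poisson measure with a white noise}

Let $d\in\{1,2\}$, and let $H_N$ be the empirical measure of $N\ge2$ i.i.d.\ uniform points of $(0,1]^d$. It can be coupled with a $d$-parameter Brownian bridge $\mathbb B$ so that, for $x>0$,
\begin{equation}\label{eq:KMT}
\Prob\Big(\sup_A\big|N(H_N(A)-|A|)-\sqrt N\,\mathbb B(A)\big|>(x+C\log N)(\log N)^{d-1}\Big)\le Ce^{-cx}.
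\end{equation}
The supremum is over the \emph{anchored rectangles} $A=\prod_i(0,x_i]$. This is \cite{KMT} for $d=1$ and \cite{Tu,CLB} for $d=2$. The case $d=1$ couples the initial ages $\mathbf S=(S^i_0)_i$ with $\beta$ so that
\begin{equation}\label{eq:init}
\|\mu^n_0-U_0\|_{-1}\lesssim\ell/n\quad\text{with probability at least }1-Cn^{-3}.
\end{equation}

A \emph{step function} is a finite sum $G=\sum_i\alpha_i\one_{A_i}$ over distinct non-empty anchored rectangles of $(0,1]^2$. We set $|G|_*=\sum_i|\alpha_i|$. A white noise $W$ acts on all step functions at once, through the continuous version of the Brownian sheet. The next lemma is proved in the appendix.

\begin{lem}\label{lem:tus}
There is a coupling of a Poisson measure $\Pi$ of intensity $n$ on $(0,1]^2$ with a white noise $W$ such that the following holds with probability at least $1-Cn^{-3}$. For all step functions with $|G|_*,|G'|_*\le1$,
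\[
\Big|\frac1n\widetilde\Pi(G')-\frac1{\sqrt n}W(G)\Big|\lesssim\frac{\ell^2}n+\Big(\frac{\ell^3}{n}\|G'-G\|_{L^1}\Big)^{1/2},
\]
where $\widetilde\Pi$ is the compensated measure.
\end{lem}

\subsection{Clocks and quantiles}\label{sec:clocks}

Fix $0<\Delta\le\min(1,1/\bP)$, to be chosen later. Let $t_k=k\Delta$, and call $[t_k,t_{k+1}]$ \emph{block $k$}. No constant in this subsection depends on $\Delta$.

\paragraph{The network.} We build it from the initial ages $\mathbf S$ and from point measures $\Pi_0,\Pi_1,\dots$ on $(0,1]^2$. On block $k$, define the rate and the clock
\[
\Lambda^n_t=\dual{\mu^n_{t-}}{\Psi(\gamma^n_t)},\qquad\tau^n_k(t)=\int_{t_k}^t\Lambda^n_z\,dz\in[0,1].
\]
An atom $(\sigma,x)$ of $\Pi_k$ causes a spike at the first time $t$ of the block with $\tau^n_k(t)=\sigma$, if there is one. To select the neuron, rank the neurons by increasing age and cut $(0,1]$ into consecutive intervals of lengths $\lambda^i_t/(n\Lambda^n_t)$. The neuron whose interval contains $x$ fires. Its age, truncated at $s_*$, is $Q[\mu^n_{t-},\gamma^n_t](x)$. The trajectory up to $t_k$ depends only on $\mathbf S,\Pi_0,\dots,\Pi_{k-1}$.

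Suppose that the $\Pi_k$ are Poisson measures of intensity $n$, independent of each other and of $\mathbf S$. By time change, the point process $\mathsf N$ of the pairs $(t,x)$ then has compensator $n\Lambda^n_t\,dt\,dx$. Hence $N^i$ has intensity $\lambda^i_t$, and we have built the network \eqref{eq:network}.

\paragraph{The diffusion approximation.} Here we go the other way, and extract white noises on the square from $\zeta$. Let $\Lambda_t$ be the point of $[0,\bP]$ closest to $\dual{U_t}{\Psi(X_t)}$, and let $\tau_k(t)=\int_{t_k}^t\Lambda_zdz$. Let $F_t=F[\varrho_t,X_t]$, with density $f_t$. Take independent auxiliary white noises $W'_k$, and set for $A\subset(0,1]^2$
\[
\widehat W_k(A)=\int_{t_k}^{t_{k+1}}\!\!\!\int_0^\infty\one_A\big(\tau_k(z),F_z(s)\big)\sqrt{\Lambda_zf_z(s)}\,\zeta(dz,ds)
+W'_k\big(A\cap\{\sigma>\tau_k(t_{k+1})\}\big).
\]
The map $(z,s)\mapsto(\tau_k(z),F_z(s))$ sends $\Lambda_zf_z(s)\,dz\,ds$ to Lebesgue measure on $(0,\tau_k(t_{k+1})]\times(0,1]$. For $g\in L^2((0,1]^2)$, the two terms of $\widehat W_k(g)$ therefore have total bracket $\|g\|_{L^2}^2$. By the exponential martingale, $\widehat W_k$ is a white noise independent of $\mathcal F_{t_k}$ and of $(W'_j)_{j<k}$. As in the Dambis--Dubins--Schwarz theorem, for each $x$, almost surely for all $t$ in block $k$,
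\begin{equation}\label{eq:DDS}
\widehat W_k\big((0,\tau_k(t)]\times(0,x]\big)=\int_{t_k}^t\!\int_0^\infty\one_{\{F_z(s)\le x\}}\sqrt{\Lambda_zf_z(s)}\,\zeta(dz,ds).
\end{equation}

\paragraph{The integrands.} On block $k$, let $z_j=t_k+j\Delta/n$ and $x^+=\lceil nx\rceil/n$. With $Y$ as in Proposition \ref{prop:apriori}, define, for $t$ in the block and $\varphi\in\cH^2$,
\[
G_{t,\varphi}(\sigma,x)=\sum_{j=0}^{n-1}g_j(x)\,\one_{\{\tau_k(z_j\wedge t)<\sigma\le\tau_k(z_{j+1}\wedge t)\}},\qquad g_j(x)=\varphi\big(q^Y_{z_j}(x^+)\big).
\]
Define $G^n_{t,\varphi}$ in the same way from the network's $Y^n$ and $\tau^n_k$. If $J$ is the last index with $z_J<t$, summation by parts gives
\[
G_{t,\varphi}=g_J(x)\one_{\{\sigma\le\tau_k(t)\}}+\sum_{j=1}^J(g_{j-1}-g_j)(x)\one_{\{\sigma\le\tau_k(z_j)\}} .
\]
Let $\|\varphi\|_2\le1$. By monotonicity of quantiles and Lemma \ref{lem:quant}(iii), $\|g_J\|_{BV}+\sum_j\|g_{j-1}-g_j\|_{BV}\lesssim1$. This proves the first line below. The second follows by changing first the clock and then the $g_j$.
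\begin{equation}\label{eq:G}
\begin{gathered}
|G_{t,\varphi}|_*+|G^n_{t,\varphi}|_*\lesssim1,\\
\|G^n_{t,\varphi}-G_{t,\varphi}\|_{L^1}\lesssim\frac1n+\sup_{t_k\le z\le t}\Big(|\tau^n_k(z)-\tau_k(z)|+\|q^{Y^n}_z-q^Y_z\|_{L^1}\Big).
\end{gathered}
\end{equation}

\begin{prop}\label{prop:rep}
For each $k$, each of the following statements holds with probability at least $1-Cn^{-3}$. The suprema are over $t$ in block $k$ and $\|\varphi\|_2\le1$.
\begin{enumerate}[(i)]
\item For the network, $\ \sup|M^n_t(\varphi)-M^n_{t_k}(\varphi)-n^{-1}\widetilde\Pi_k(G^n_{t,\varphi})|\lesssim\ell/n$.
\item For an admissible diffusion approximation, $\tau_k(t_{k+1})\ge c\Delta$ and
\[
\sup|M_t(\varphi)-M_{t_k}(\varphi)-n^{-1/2}\widehat W_k(G_{t,\varphi})|\lesssim\ell/n .
\]
\end{enumerate}
\end{prop}

\begin{proof}
For either system, put $\hat q_z(x)=q^Y_{z_j}(x^+)$ for $z\in(z_j,z_{j+1}]$. This process is predictable. Put $Q_z=Q[\mu^n_{z-},\gamma^n_z]$ for the network and $Q_z=Q[\varrho_z,X_z]$ for the diffusion. We claim that
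\begin{equation}\label{eq:bracket}
\int_{t_k}^{t_{k+1}}\!\!\int_0^1\|\delta_{Q_z(x)}-\delta_{\hat q_z(x)}\|_{-2}^2\,dx\,dz\lesssim\frac1n+\int_{t_k}^{t_{k+1}}\cE_z^2\,dz .
\end{equation}
Indeed, replacing $Q_z$ by $q^Y_z$ costs $C\cE_z^2$, by Lemma \ref{lem:quant}(ii). Replacing $z$ by $z_j$ costs $C/n$ in total, by Lemma \ref{lem:quant}(iii) and the bound on $\Var Y$. Replacing $x$ by $x^+$ costs $C/n$, because quantile functions are monotone and bounded.

In case (i), the difference to be bounded is the value at $\varphi$ of the $\cH^{-2}$-valued martingale
\[
\frac1n\int_{t_k}^t\!\int_0^1\big(\delta_{Q_z(x)}-\delta_{\hat q_z(x)}\big)\big(\mathsf N(dz,dx)-n\Lambda^n_z\,dz\,dx\big).
\]
In case (ii), let $A_z=\dual{\varrho_z}{\Psi(X_z)}$. We have $Q_z(F_z(s))=s\wedge s_*$ for $f_z(s)ds$-almost all $s$. By \eqref{eq:DDS}, the martingale is now
\[
\frac1{\sqrt n}\int_{t_k}^t\!\int_0^\infty\Big(\sqrt{A_z}\,\delta_{Q_z(F_z(s))}-\sqrt{\Lambda_z}\,\delta_{\hat q_z(F_z(s))}\Big)\sqrt{f_z(s)}\,\zeta(dz,ds).
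\]
Both $A_z$ and $\Lambda_z$ are within $C\cE_z$ of $a^Y_z\ge c$, so $|\sqrt{A_z}-\sqrt{\Lambda_z}|\lesssim\cE_z$.

In both cases the jumps are at most $C/n$, and the bracket is at most $C/n$ times the right-hand side of \eqref{eq:bracket}. By \eqref{eq:mart} and Proposition \ref{prop:apriori}, the supremum of the norm satisfies $\mom{\cdot}\lesssim\ell/n$. Finally $\tau_k(t_{k+1})\ge c\Delta-C\int_{t_k}^{t_{k+1}}\cE_zdz$, and $\mom{\int_{t_k}^{t_{k+1}}\cE_zdz}\lesssim\Delta\sqrt{\ell/n}$. Markov's inequality concludes the proof.
\end{proof}

\section{The coupling on long time intervals}\label{sec:coupling}

This section proves Theorem \ref{thm:main}. We may assume that $n$ is large and $T\le n$, since otherwise the bound is trivial for large $C$. Let $m=\lceil T/\Delta\rceil$. The constants $\Delta$ and $C_*$ are fixed in Step five.

\paragraph{Step one: construction.}
Let $\mathcal K_0(\beta,\cdot)$ be the conditional law of $\mathbf S$ given $\beta$ in the coupling \eqref{eq:init}. Let $\mathcal K(W,\cdot)$ be the conditional law of $\Pi$ given $W$ in Lemma \ref{lem:tus}. Let $\varpi$ be the measure $c_1^{-1}\one_{\{x>1-c_1\}}d\sigma\,dx$ on $(0,1]^2$. All samples below use fresh independent randomness.

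Start from the diffusion approximation and sample $\mathbf S^\circ$ from $\mathcal K_0(\beta,\cdot)$. Suppose that $\Pi^\circ_0,\dots,\Pi^\circ_{k-1}$ have been defined. The rule of Section \ref{sec:clocks} turns them into a trajectory up to time $t_k$, with cumulative activity $Z^\circ_{t_k}$. Set
\begin{equation}\label{eq:control}
b_k=\frac{Z^\circ_{t_k}-Z_{t_k}}{\bP\Delta}\,\one_{\{|Z^\circ_{t_k}-Z_{t_k}|\le C_*\ell^3/n\}},\qquad
W^\circ_k=\widehat W_k-\sqrt n\,b_k\,\varpi,
\end{equation}
and sample $\Pi^\circ_k$ from $\mathcal K(W^\circ_k,\cdot)$. This defines $\Xi^\circ=\big((\beta,\mathbf S^\circ),(W^\circ_k,\Pi^\circ_k)_{k<m}\big)$.

Let $\mathbf Q$ be the law under which these $m+1$ pairs are independent and distributed as in \eqref{eq:init} and Lemma \ref{lem:tus}. Condition on $\mathcal F_{t_k}$ and on the auxiliary randomness used before block $k$. Then $b_k$ is known and $\widehat W_k$ is a white noise. By the Cameron--Martin formula, the conditional law of $(W^\circ_k,\Pi^\circ_k)$ has relative entropy $nb_k^2/(2c_1)$ with respect to its law under $\mathbf Q$. By the chain rule and convexity of the entropy,
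\[
H\big(\mathrm{Law}(\Xi^\circ)\,\big|\,\mathbf Q\big)\le\frac{mn}{2c_1}\Big(\frac{C_*\ell^3}{n\bP\Delta}\Big)^2 .
\]
Pinsker's inequality and a maximal coupling give, on an extension of the space, a family $\Xi$ of law $\mathbf Q$ with
\begin{equation}\label{eq:TV}
\Prob(\Xi\ne\Xi^\circ)\le C(\Delta,C_*)\,\ell^3\sqrt{T/n}.
\end{equation}
We build the network from the components $\mathbf S$ and $\Pi_k$ of $\Xi$, with independent Poisson measures after $t_m$. It has exactly the law \eqref{eq:network}.

Let $\Omega_0$ be the event on which $\Xi=\Xi^\circ$, the bound \eqref{eq:init} holds, and the conclusions of Lemma \ref{lem:tus} and Proposition \ref{prop:rep} hold for all $k<m$. Apart from the first, each of these conditions concerns either $\Xi$ alone or the diffusion alone, so its probability is known. As $mn^{-3}\le 2n^{-2}/\Delta$, the bound \eqref{eq:TV} also holds for $\Prob(\Omega_0^c)$, with another constant.

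The rest of the proof is deterministic and takes place on $\Omega_0$. The implicit constants depend neither on $\Delta$ nor on $C_*$. Write
\[
d=Z^n-Z,\qquad D=\mu^n-U,\qquad\cM=M^n-M .
\]
We argue by induction on $k<m$. Assume that $|d_{t_j}|\le C_*\ell^3/n$ for all $j\le k$, which is true for $k=0$. Then $b_j=d_{t_j}/(\bP\Delta)$ for $j\le k$. Define the finite quantities
\[
\bar d=\sup_{t\le t_{k+1}}|d_t|,\qquad
\Theta=\frac\ell n+\bar d+\sup_{t\le t_{k+1}}\|D_t\|_{-3},\qquad
\omega=\Big(\frac{\ell^3\Theta}{n}\Big)^{1/2}\ge\frac{\ell^2}n .
\]
We shall prove that $\Theta\le C_*\ell^3/n$.

\paragraph{Step two: the noises.}
On $[0,t_{k+1}]$ we have $|X^n-X|\le|dh|(\R_+)\,\bar d$. Lemma \ref{lem:one}(iii) gives $|a^{X^n}-a^X|\lesssim\bar d$, hence $|Y^n-Y|\lesssim\bar d$. With Lemma \ref{lem:quant}(ii), it then gives $\|q^{Y^n}-q^Y\|_{L^1}\lesssim\bar d$. Moreover, for almost all $t$,
\begin{equation}\label{eq:rates}
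|\Lambda^n_t-\Lambda_t|\le\big|\dual{\mu^n_t}{\Psi(X^n_t)}-\dual{U_t}{\Psi(X_t)}\big|\lesssim|X^n_t-X_t|+\|D_t\|_{-3}\lesssim\Theta .
\end{equation}
Let $t$ belong to block $j\le k$ and let $\|\varphi\|_2\le1$. By \eqref{eq:G}, $\|G^n_{t,\varphi}-G_{t,\varphi}\|_{L^1}\lesssim\Theta$. By Lemma \ref{lem:quant}(i), $\varpi(G_{t,\varphi})=\tau_j(t)\varphi(s_*)$. Proposition \ref{prop:rep}, Lemma \ref{lem:tus} and \eqref{eq:control} now give
\begin{equation}\label{eq:noise}
\big\|\cM_t-\cM_{t_j}+b_j\tau_j(t)\,\delta_{s_*}\big\|_{-2}\lesssim\omega .
\end{equation}
In particular the control acts only on neurons that have fully recovered.

\paragraph{Step three: the activity.}
By \eqref{eq:S}, \eqref{eq:rates} and \eqref{eq:noise}, for $t$ in block $j\le k$,
\[
\Big|d_t-\Big(1-\frac{\tau_j(t)}{\bP\Delta}\Big)d_{t_j}\Big|\lesssim\Delta\Theta+\omega .
\]
The factor in front of $d_{t_j}$ lies in $[0,1]$. At $t=t_{j+1}$ it is at most $1-c$, by Proposition \ref{prop:rep}(ii). Since $d_0=0$, summing a geometric series gives
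\begin{equation}\label{eq:d}
\bar d\lesssim\Delta\Theta+\omega .
\end{equation}

\paragraph{Step four: the ages.}
Fix $t\le t_{k+1}$ and $\varphi$ with $\|\varphi\|_3\lesssim1$. Since $\dual{D_t}{\one}=0$, we may assume $\varphi(s_*)=0$. Let $t^-=(t-s_*)^+$. For $z\in[t^-,t]$, put
\[
J_z=(d_z-d_{t^-})\delta_0-(\cM_z-\cM_{t^-}).
\]
The interval $[t^-,t]$ meets at most $C/\Delta$ blocks. The control in \eqref{eq:noise} is not seen by test functions that vanish at $s_*$. Therefore
\begin{equation}\label{eq:J}
|\dual{J_z}{\phi}|\lesssim(\bar d+\omega/\Delta)\|\phi\|_2\qquad\text{if }\phi\in\cH^2\text{ and }\phi(s_*)=0 .
\end{equation}
By \eqref{eq:S}, $D-J$ is absolutely continuous in $\cH^{-2}$, with
\[
\frac d{dz}\dual{D_z-J_z}{\phi}=\dual{D_z}{\phi'-\Psi(X_z)\phi}-\dual{\mu^n_z}{(\Psi(X^n_z)-\Psi(X_z))\phi}.
\]
We test it against
\[
\phi_z(s)=\varphi(s+t-z)\exp\Big(-\int_z^t\Psi(s+z'-z,X_{z'})\,dz'\Big).
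\]
This family is bounded in $\cH^3$ and Lipschitz in $\cH^2$, and $\partial_z\phi_z=\Psi(X_z)\phi_z-\phi_z'$. Both $\phi_z$ and $\partial_z\phi_z$ vanish at $s_*$. The product rule gives
\[
\dual{D_t}{\varphi}=\dual{D_{t^-}}{\phi_{t^-}}+\dual{J_t}{\varphi}
-\int_{t^-}^t\Big(\dual{J_z}{\partial_z\phi_z}+\dual{\mu^n_z}{(\Psi(X^n_z)-\Psi(X_z))\phi_z}\Big)dz .
\]
If $t\ge s_*$, then $\phi_{t^-}=0$. Otherwise $t^-=0$, and the first term is $O(\ell/n)$ by \eqref{eq:init}. With \eqref{eq:J} and $|X^n-X|\lesssim\bar d$, we obtain
\begin{equation}\label{eq:D}
\sup_{t\le t_{k+1}}\|D_t\|_{-3}\lesssim\bar d+\omega/\Delta .
\end{equation}

\paragraph{Step five: conclusion.}
By \eqref{eq:d} and \eqref{eq:D}, $\Theta\le C_1(\Delta\Theta+\omega/\Delta)$, where $C_1$ does not depend on $k$, $\Delta$ or $C_*$. Choose $\Delta=\min(1,1/\bP,1/(2C_1))$ and $C_*=(2C_1/\Delta)^2$. Then
\[
\Theta\le\frac{2C_1}\Delta\Big(\frac{\ell^3\Theta}n\Big)^{1/2},\qquad\text{that is,}\qquad\Theta\le C_*\frac{\ell^3}n .
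\]
In particular $|d_{t_{k+1}}|\le C_*\ell^3/n$, which completes the induction. The case $k=m-1$, together with $|X^n-X|\lesssim\bar d$, proves Theorem \ref{thm:main}. \qed

\section{Sharpness of the time horizon}\label{sec:sharp}

This section proves Theorem \ref{thm:sharp}. We put a bistable network repeatedly on its unstable state. The skewness of the Poisson noise changes the probability of leaving upwards by order $n^{-1/2}$, and slightly more than $n$ repetitions reveal this bias.

Let $\psi$ be smooth and non-decreasing, equal to $1/2$ on $(-\infty,-1]$, to $2+2y$ on $[-1/2,1/2]$, and to $7/2$ on $[1,\infty)$. Take $\Psi(s,y)=\psi(y)$, $h(t)=e^{-t}$ and $u_0(s)=e^{-s}$. Whatever the amplitude, $dZ=\psi(X)dt+\sqrt{\psi(X)/n}\,dB$ for a Brownian motion $B$.

Divide time into cycles $j=3,4,\dots$ Cycle $j$ consists of a \emph{rest} followed by a \emph{trial}, each of length $(\log j)^2$. Let $y(t)=-5$ during rests and $y(t)=0$ during trials, and take
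\[
I(t)=y(t)-\int_0^te^{-(t-z)}\psi(y(z))\,dz .
\]
All assumptions hold. We treat the two models together, with $\kappa=1$ for the network and $\kappa=0$ for the diffusion. In both, $\xi=X-y$ solves $d\xi=-(\xi+\psi(y))dt+dZ$. Put $\epsilon=n^{-1/2}$ and $x=\xi/\epsilon$. We use the cycles $n\le j\le n\ell/3$. For large $n$ they end before time $n\ell^3$, and their rests and trials last between $\ell^2$ and $2\ell^2$.

We have $|\xi_t|\le3+|\int_0^te^{-(t-z)}dM_z(\one)|$. By \eqref{eq:mart} on unit intervals, $|\xi|\le4$ on $[0,n^2]$ with probability tending to one. On this event the firing rate is $1/2$ during rests. We may therefore modify both models by setting the rate equal to $1/2$ during rests. This changes their laws on $[0,n^2]$ by $o(1)$ in total variation.

\paragraph{Step one: an almost harmonic function.}
During a trial, Taylor's formula shows that the generator of $x$ is
\[
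\mathcal L_\kappa f=\Big(\frac{\psi(\epsilon x)-2}\epsilon-x\Big)f'+\frac{\psi(\epsilon x)}2\Big(f''+\frac{\kappa\epsilon}3f'''\Big)+O\big(\epsilon^2\|f^{(4)}\|_\infty\big).
\]
For $|\epsilon x|\le1/2$, the main part equals $xf'+(1+\epsilon x)(f''+\frac{\kappa\epsilon}3f''')$. Let $\cN$ be the standard normal distribution function and
\[
f_\kappa=\cN-\epsilon\,\cN'-\epsilon\Big(\frac13-\frac\kappa9\Big)\cN''' .
\]
We have $x\cN^{(i+1)}+\cN^{(i+2)}=-i\cN^{(i)}$ for all $i\ge0$. Using this for $i=0,1,3$, the terms of order $1$ and $\epsilon$ in $\mathcal L_\kappa f_\kappa$ cancel. For $|\epsilon x|>1/2$, the derivatives of $f_\kappa$ are negligible by Gaussian decay. Hence $\sup_x|\mathcal L_\kappa f_\kappa|\lesssim\epsilon^2$.

For $|x|\le\ell$ and large $n$ we have $0\le f_\kappa\le1$. For $|x|\ge\ell$ we have $|f_\kappa-\one_{\{x>0\}}|\lesssim\epsilon^2$.

\paragraph{Step two: the start of a trial.}
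Condition on the past at the beginning of cycle $j$, and suppose that $|\xi|\le4$ at that time. Let $x_0$ be the value of $x$ at the end of the rest. Up to $O(\epsilon^2)$, it equals the integral $\epsilon^{-1}\int e^{-(t-z)}dM_z(\one)$ over the rest, which is a Wiener integral or a compensated Poisson integral. The characteristic function of this integral is
\[
e^{-\vartheta^2/8}\Big(1+\frac{\kappa\epsilon}{36}(\mathrm i\vartheta)^3\Big)+O\big(\epsilon^2(\vartheta^2+\vartheta^8)\big),\qquad\vartheta\in\R .
\]
Let $\mathsf g$ be a centred Gaussian variable of variance $1/4$. Since $f_\kappa'$ is bounded in the Schwartz class, Fourier inversion gives
\[
\E f_\kappa(x_0)=\pi_\kappa+O(\epsilon^2),\qquad
\pi_\kappa=\E f_0(\mathsf g)+\kappa\epsilon\Big(\frac19+\frac1{36}\Big)\E\,\cN'''(\mathsf g).
\]
The number $\E\,\cN'''(\mathsf g)$ is the second derivative at $0$ of a centred Gaussian density, so it is negative. Thus $\pi_0-\pi_1=c_2\epsilon$ with $c_2>0$.

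\paragraph{Step three: counting.}
Let $A^1_j$ be the event that the network has $\xi\ge1/4$ at some time of trial $j$. Let $A^0_j$ be the event that the diffusion has $\xi\ge1/2$ at some time of trial $j$. Under the conditioning of Step two, optional stopping applied to $f_1(x)$ gives
\[
\Prob(A^1_j\mid\text{past})\le\pi_1+C\ell^2\epsilon^2 .
\]
For the diffusion, stop when $\xi$ leaves $(-1/2,1/2)$ or when the trial ends. The function $g(x)=(9+x^2)^{-1/2}$ satisfies $xg'+\alpha g''\le-g/18$ for $\alpha\in[1/2,3/2]$. So the probability of not leaving is at most $C\sqrt n\,e^{-\ell^2/18}\lesssim\epsilon^2$. Optional stopping applied to $f_0(x)$ then gives
\[
\Prob(A^0_j\mid\text{past})\ge\pi_0-C\ell^2\epsilon^2 .
\]
In the filtration of each model, the variables $\one_{A^\kappa_j}-\Prob(A^\kappa_j\mid\text{past})$ are bounded martingale differences. Their average over our cycles is $O((n\ell)^{-1/2})=o(\epsilon)$ in $L^2$. Hence, under any coupling and with probability tending to one, more of the events $A^0_j$ occur than of the events $A^1_j$. Then $A^0_j\setminus A^1_j$ occurs for some $j$, and $X-X^n>1/4$ at some time of that trial. \qed

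\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:one}}

(i) Given any past, the neuron stays silent for a time $s_*$ with probability at least $\varepsilon_0=e^{-\bP s_*}$. Hence $\int_{s_*}^\infty p^y_t\ge\varepsilon_0\int_{s_*}^\infty u_0$, and so $a^y_t\ge c$. The bounds on $p^y_t$ follow from \eqref{eq:p}.

(ii) Let $P_{z,t}$ be the transition operator of the age, and let $\Gamma_{z,t}=\exp(-\int_z^t\theta_{z'-z}\Psi(y_{z'})dz')$ be the survival function. Conditioning on the first spike gives
\[
P_{z,t}\varphi=\Gamma_{z,t}\,\theta_{t-z}\varphi+\int_z^t(P_{z',t}\varphi)(0)\;\Gamma_{z,z'}\,\theta_{z'-z}\Psi(y_{z'})\,dz' .
\]
So $P_{z,t}$ is uniformly bounded on $\cH^1$ for $t-z\le s_*$. For $t-z=s_*$, the function $\theta_{t-z}\varphi$ is the constant $\varphi(s_*)$. In this case the formula gives $\|P_{z,t}\varphi\|_1\lesssim\sup|\varphi|$, and it shows that $P_{z,t}$ multiplies the oscillation of $\varphi$ by at most $1-\varepsilon_0$. Since $RP_{z,t}$ vanishes on constants, the Markov property yields
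\[
\|RP_{z,t}\varphi\|_1\lesssim e^{-c(t-z)}\|\varphi\|_1,\qquad z\le t .
\]
Duhamel's formula $P_{z,t}=\theta_{t-z}+\int_z^tP_{z,z'}B_{z'}\theta_{t-z'}dz'$ shows that $V_t+\int_0^t(B_zP_{z,t})^*V_z\,dz$ solves the equation for $w$. The solution is unique by Gr\"onwall's lemma, and the bound follows.

(iii) Apply (ii) to $w=p^{y'}-p^y$, with
\[
\dual{V_t}{\varphi}=\int_0^t\dual{p^{y'}_z}{(\Psi(y'_z)-\Psi(y_z))R\theta_{t-z}\varphi}\,dz,
\qquad\|V_t\|_{-1}\lesssim\int_{(t-s_*)^+}^t|y'_z-y_z|\,dz .
\]

\subsection{Proof of Lemma \ref{lem:quant}}

(i) By Lemma \ref{lem:one}(i), $F[p^y_t,y_t](s_*)\le1-c_1$ for some $c_1\in(0,1)$.

(ii) Write $p=p^y_t$, $F=F[p,y_t]$ and $\widetilde F=F[\mu,v]$. Let $\eta=\|\mu-p\|_{-1}+|v-y_t|$. We may assume that $\eta$ is small, since quantiles are bounded. The two denominators then differ by $O(\eta)$ and are bounded below.

Let $E(s)=(\mu-p)([0,s])$. Testing against primitives of $L^2$ functions gives $\|E\|_{L^2(0,s_*)}\lesssim\eta$. For $s<s_*$,
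\[
\int_{[0,s]}\Psi(y_t)\,d(\mu-p)=\Psi(s,y_t)E(s)-\int_0^s\partial_s\Psi(z,y_t)E(z)\,dz .
\]
We have $|\partial_s\Psi|\lesssim r+r'$ and $\int_0^s(r+r')^2\lesssim r(s)$, because $r$ is non-decreasing and $r$, $r'$ are bounded. Changing $y_t$ into $v$, or changing the denominator, has an effect $O(\eta\,r(s))$. Therefore
\[
|\widetilde F(s)-F(s)|^2\lesssim r(s)\big(E(s)^2+\eta^2\big),\qquad s<s_* .
\]
Let $\nu$ and $\tilde\nu$ be the laws of $s\wedge s_*$ under $dF$ and $d\widetilde F$. The quantity to be bounded is the Wasserstein distance $W_2(\nu,\tilde\nu)$. By \cite[Theorem 1]{Pe},
\[
W_2(\nu,\tilde\nu)\le2\sup\Big\{\dual{\tilde\nu-\nu}{g}:\ g\in\mathcal C^1,\ \int|g'|^2d\nu\le1\Big\}.
\]
Now $\dual{\tilde\nu-\nu}{g}=-\int_{s_0}^{s_*}g'\,(\widetilde F-F)$, and $\nu\ge c\,r(s)ds$ on $[0,s_*]$. The Cauchy--Schwarz inequality gives $W_2^2\lesssim\int_{s_0}^{s_*}|\widetilde F-F|^2/r\lesssim\eta^2$.

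(iii) For $s\le s_*$, write $F[p^y_t,y_t](s)=\int_0^srw_t$, where $w_t=\Phi(\cdot,y_t)p^y_t/a^y_t$. By its equation, $p^y$ is Lipschitz in $\cH^{-2}$. So $|a^y_{t'}-a^y_t|\lesssim|t'-t|+|y_{t'}-y_t|$ for $t,t'\ge0$. With $(\mathcal A^{u_0})$, the variation of $a^y$ on unit subintervals of $[-s_*,\infty)$ is bounded. The exponential factor in \eqref{eq:p} is Lipschitz on $\R_+\times[0,s_*]$. Hence, on $[0,s_*]$,
\[
c\le w_t\le C,\qquad\Var w_t\lesssim1,\qquad\|w_{t'}-w_t\|_{L^1}\lesssim|t'-t|+|y_{t'}-y_t| .
\]
It remains to prove the following. If $w^0,w^1$ satisfy the first two bounds and $q^0,q^1$ are the associated truncated quantiles, then
\begin{equation}\label{eq:claim}
\|\varphi\circ q^1-\varphi\circ q^0\|_{BV}\lesssim\|w^1-w^0\|_{L^1(0,s_*)}\|\varphi\|_2 .
\end{equation}
We may assume that $w^0$ and $w^1$ are continuous. Indeed, the quantiles converge pointwise under mollification, and the $BV$ norm is lower semicontinuous. Extend both functions by constants beyond $s_*$. For $\vartheta\in[0,1]$, let $w^\vartheta=(1-\vartheta)w^0+\vartheta w^1$ and define $\tilde q^\vartheta(x)>s_0$ by $\int_0^{\tilde q^\vartheta(x)}rw^\vartheta=x$. Then $\varphi\circ\tilde q^i=\varphi\circ q^i$ for $i=0,1$. The implicit function theorem gives
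\[
\partial_\vartheta\,\varphi(\tilde q^\vartheta(x))=(\varphi'v^\vartheta)(\tilde q^\vartheta(x)),\qquad
v^\vartheta(s)=\frac1{w^\vartheta(s)}\int_0^\infty(w^0-w^1)(z)\,\frac{r(z)}{r(s)}\one_{\{z\le s\}}\,dz .
\]
For each $z$, the function $s\mapsto\one_{\{z\le s\}}r(z)/r(s)$ is bounded by $1$ and has variation at most $2$ on $(s_0,\infty)$. So $\|v^\vartheta\|_{BV(s_0,s_*]}\lesssim\|w^1-w^0\|_{L^1(0,s_*)}$. Also $\|\varphi'\|_{BV}\lesssim\|\varphi\|_2$, and $\varphi'=0$ on $[s_*,\infty)$. Composition with the monotone map $\tilde q^\vartheta$ does not increase the $BV$ norm. Integrating in $\vartheta$ proves \eqref{eq:claim}.

\subsection{Proof of Lemma \ref{lem:tus}}

All bounds below hold outside events of probability $O(n^{-3})$.

By \cite{KMT}, a Poisson variable $N$ of mean $n$ can be coupled with a standard Gaussian variable $\xi$ so that $|N-n-\sqrt n\,\xi|\lesssim\ell$. Given $(N,\xi)$, couple $N$ uniform points with a bridge $\mathbb B$ as in \eqref{eq:KMT}. Then $\mathbb B$ is independent of $\xi$, the points form a Poisson measure $\Pi$, and $W(A)=\mathbb B(A)+|A|\xi$ is a white noise. Since $|\sqrt N-\sqrt n|\sup_A|\mathbb B(A)|\lesssim\ell$, we get $\sup_A|\widetilde\Pi(A)-\sqrt nW(A)|\lesssim\ell^2$. Hence $|\widetilde\Pi(G')-\sqrt nW(G')|\lesssim\ell^2$.

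It remains to bound $W(H)$ for $H=G'-G$, where $|H|_*\le2$. Round the corners of the rectangles to a dyadic grid of mesh in $(n^{-2}/2,n^{-2}]$, and call the result $H^\circ$. Then $\|H^\circ\|_{L^1}\le\|H\|_{L^1}+4n^{-2}$. The $1/3$-H\"older norm of the Brownian sheet has moments of all orders, so $|W(H)-W(H^\circ)|\lesssim n^{-1/2}$.

Expand $H^\circ$ in the tensor-product Haar basis of the grid, normalised to take the values $0,\pm1$. A union bound over the $O(n^4)$ basis functions $\chi$ gives $|W(\chi)|\lesssim\sqrt{\ell\alpha}$, where $\alpha$ is the area of the support of $\chi$. Fix the scale of each of the two factors. The corresponding functions $\chi$ have disjoint supports, and an anchored rectangle is orthogonal to all of them but at most one. So $\sum_\chi|\int H^\circ\chi|\le\min(\|H^\circ\|_{L^1},2\alpha)$ for this pair of scales. Each dyadic value of $\alpha$ comes from $O(\ell)$ pairs. Therefore
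\[
|W(H^\circ)|\lesssim\ell^{3/2}\sum_{\alpha\text{ dyadic}}\min\big(\alpha^{-1/2}\|H^\circ\|_{L^1},\,\alpha^{1/2}\big)\lesssim\ell^{3/2}\|H^\circ\|_{L^1}^{1/2}.
\]
The exceptional events do not depend on $G$ or $G'$, and the lemma follows.

\end{document}
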